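\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\err}{\mathop{\rm err}\nolimits}

\begin{document}

\begin{center}
{\large\bf ON THE BEST SHORT-CIRCUIT RESILIENCE \\
OF FORMULAS WITH BOUNDED FAN-IN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\begin{quotation} \normalsize A Boolean function is computed by a
formula whose AND and OR gates have at most $k$ inputs. An adversary
may short-circuit a certain fraction of the gates on every path. For
every $k$ we find the largest fraction that can be tolerated at a
polynomial cost in size. It equals $1/6$ for $k=2$ and $1/5$ for all
$k\geq 3$. Beyond these values some functions require exponential size.

The formulas with three-input gates are obtained from a method of
transmission over a ternary channel with feedback that has a single
switching moment.
\end{quotation}}

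\vskip 0.7cm

\begin{center}
{\large\bf \S\,1. Introduction and main results}
\end{center}

A Boolean function $f$ is to be computed by a {\it formula}, i.e.\ by a
rooted tree whose inner nodes are AND and OR gates with two or more
inputs, and whose leaves carry literals (variables or their negations).
The {\it size} of a formula is the number of its leaves. Its {\it depth}
is the largest number of gates on a path from the root to a leaf. In a
{\it $k$-formula} every gate has at most $k$ inputs. A faulty gate is
{\it short-circuited}: in place of its proper value it passes on the
value of one of its inputs, chosen by an adversary. A formula for $f$
{\it tolerates $e$ faults} if it outputs $f(z)$ for every argument $z$
whenever each root-to-leaf path contains at most $e$ faulty gates.

This kind of fault was introduced by Kleitman, Leighton and Ma
\cite{KLM}. Kalai, Lewko and Rao \cite{KLR} showed that, at a polynomial
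cost in size, $e$ can be made a constant fraction of the depth. They
obtained the fraction $1/10-\varepsilon$ with two-input gates and
$1/6-\varepsilon$ with larger gates, and asked for the best possible
fraction. Their tool is an extension of the Karchmer--Wigderson
correspondence \cite{KW}: a resilient formula is a method of conducting a
dialogue over a noisy channel with noiseless feedback. Efremenko, Gelles
and Haeupler \cite{EGH} gave a binary method of that kind for a total
error fraction $1/3-\varepsilon$. Through the same correspondence it
yields $1/6-\varepsilon$ with two-input gates. Braverman, Efremenko,
Gelles and Yitayew \cite{BEGY} proved that $1/5$ cannot be exceeded at
polynomial cost, and reached $1/5-\varepsilon$ with gates whose fan-in
depends on $\varepsilon$. General circuits are treated in \cite{EHK}, and
we do not consider them.

Thus for every fixed $k$ the best fraction lies between $1/6$ and $1/5$,
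and it tends to $1/5$ as $k\to\infty$. As far as we know, its value has
not been found for any fixed $k$, including the basic case $k=2$.

Let us explain what makes small gates difficult. The fan-in is the size
of the channel alphabet, and the depth is the length of the dialogue.
Each of the two parties may suffer $e$ errors. A method that goes back
and repairs every error spends three symbols on each of them, so it needs
about $6e$ symbols. The method of \cite{BEGY} is faster because one symbol
both continues the dialogue and tells which earlier symbols were received
correctly. This requires a large alphabet. If a large symbol is replaced
by a block of small ones, the adversary gets a new possibility: by
corrupting half of the symbols he can keep the block undecided. The
time lost in this way has to be recovered exactly, at whatever moment and
in whichever direction it is lost.

We overcome this with an idea that Burnashev and Yamamoto \cite{BY} used
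for a different purpose, the error exponent of a channel with noisy
feedback. They change the coding only once, at a moment fixed in advance.
Before that moment the transmission narrows the field of candidates.
After it the transmission serves only to decide between two competitors,
and the distances gained between these two in both phases add up.
Moreover, their receiver relies on a ranking of the candidates only when
it holds with a prescribed margin. In our method, too, a block ends only
when one word leads by a prescribed margin, and there is one fixed
switching moment, close to $4e$. We show that at this moment all remaining
pairs of competitors, on both sides together, can be separated with about
$e$ further symbols. Three letters are enough for this. With two letters
the adversary can keep three candidates in play, as in Berlekamp's bound
for three messages \cite{Ber}, and we show that then the length $6e$ is
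necessary.

Put
$$
c_{2}=6\,,\qquad c_{k}=5\,,\quad k\geq 3\,.
$$
Our main result is

\medskip

{T h e o r e m}. 1) {\it For every $\varepsilon>0$ there is a constant
$C(\varepsilon)$ with the following property. Let $k\geq2$, $e\geq0$, and
let $f$ have a formula of size $S\geq2$. Then $f$ has a $k$-formula that
tolerates $e$ faults and has depth
\begin{equation}\label{upper}
n\leq (c_{k}+\varepsilon)e+C(\varepsilon)\log S\,.
\end{equation}
All its root-to-leaf paths have length $n$, and its size is at most
$3^{n}$.}

2) {\it There are functions $f_{w}$, $w=1,2,\ldots$, with formulas of
size $12w+2$, such that the following holds for all sufficiently large
$w$ and all $k\geq 2$, $e\geq 0$. Every $k$-formula for $f_{w}$ that has
size at most $1.08^{w}$ and tolerates $e$ faults has depth}
\begin{equation}\label{lower}
n\geq c_{k}e+2\,.
\end{equation}

\medskip

Call a formula of depth $n$ {\it $\delta$-resilient} if it tolerates
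$\lfloor\delta n\rfloor$ faults. Denote by $\delta_{k}$ the supremum of
those $\delta$ for which there is a constant $C$ such that every function
with a formula of size $S\geq2$ has a $\delta$-resilient $k$-formula of
size at most $S^{C}$.

\medskip

{C o r o l l a r y}. {\it We have}
$$
\delta_{2}=\frac16\,,\qquad \delta_{k}=\frac15\,,\quad k\geq3\,.
$$

\medskip

Indeed, take $e=\lceil\varepsilon^{-1}C(\varepsilon)\log S\rceil$ in
(\ref{upper}). Then $n\leq(c_{k}+2\varepsilon)e$, and $3^{n}$ is
polynomial in $S$. Hence $\delta_{k}\geq1/c_{k}$. If $\delta>1/c_{k}$,
then (\ref{lower}) with $e=\lfloor\delta n\rfloor$ can hold only for
bounded $n$. But $f_{w}$ depends on $6w+1$ variables (see \S\,4), so
$n\geq\log_{k}(6w+1)$. Therefore, for large $w$, every $\delta$-resilient
$k$-formula for $f_{w}$ has size greater than $1.08^{w}$.

\medskip

{E x a m p l e}. Let $w\to\infty$, $e/\log w\to\infty$ and $e/w\to0$.
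Then the formulas of part 1) for $f_{w}$ have size $2^{o(w)}$, and both
parts of the theorem apply. Among formulas of size at most $1.08^{w}$,
the least depth needed to tolerate $e$ faults is $(6+o(1))e$ with
two-input gates and $(5+o(1))e$ with three-input gates. Larger gates do
not lower the constant $5$.

\medskip

{\it Remark} 1. The new statements are (\ref{upper}) for $k\geq3$ and
(\ref{lower}) for $k=2$. The other two are in essence known:
(\ref{upper}) for $k=2$ from \cite{KLR,EGH}, and (\ref{lower}) for
$k\geq3$ from \cite{BEGY}, where the parity function is used. We prove
all four. The only outside results we rely on are the theorems of Spira
and of Ellenberg and Gijswijt, stated where they are needed.

\medskip

In \S\,2 the problem is reduced to transmission with feedback, and
(\ref{upper}) is proved for $k=2$. In \S\,3 the method with one switching
moment is described, and (\ref{upper}) is proved for $k\geq3$. Part 2) of
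the theorem is proved in \S\,4. The proofs of two auxiliary lemmas are
given in the Appendix.

\medskip

\begin{center}
{\large\bf \S\,2. Gates with two inputs. Proof of the bound
(\ref{upper}) for $k=2$}
\end{center}

We first introduce the transmission problem, which is also used in \S\,3.

By Spira's theorem \cite{Spira}, a function with a formula of size
$S\geq2$ has a $2$-formula of depth $O(\log S)$. By inserting gates with
two identical inputs we turn it into a formula $F$ which is a complete
binary tree of depth $d=O(\log S)$, $d\geq1$, in which AND and OR levels
alternate and the root is an AND gate.

There are two parties, Alice and Bob. A {\it strategy} $x$ of Alice
selects one input of every AND gate of $F$. A strategy $y$ of Bob selects
one input of every OR gate. A node is {\it consistent} with a strategy if
the path from the root to that node never departs from the selections of
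the strategy. The nodes consistent with both $x$ and $y$ form a path from
the root to a leaf, and we denote this leaf by $\tau(x,y)$.

A {\it transmission method} of length $n$ over $k$ letters assigns to
every word $r$ of length less than $n$ a speaker and, for each strategy of
the speaker, a letter to be sent. Here $r$ is the word received so far,
known to both parties thanks to the feedback. Denote by $\err(x,r)$ the
number of positions of $r$ at which Alice is the speaker and the received
letter differs from the one prescribed for $x$. Define $\err(y,r)$ in the
same way. A strategy {\it survives} $r$ if this number is at most $e$. A
strategy that survives $r$ also survives every prefix of $r$. The method
{\it corrects $e$ errors in each direction} if, for every $r$ of length
$n$, the leaf $\tau(x,y)$ is the same for all surviving $x$ and $y$.

The next lemma is a form of the correspondence of \cite{KLR}, see also
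\cite{BEGY}. Its proof is in the Appendix.

\medskip

{L e m m a\, 1}. 1) {\it If a method of length $n$ over $k$ letters
corrects $e$ errors in each direction, then $f$ has a formula that is a
complete $k$-ary tree of depth $n$ and tolerates $e$ faults.}

2) {\it Let a formula $G$ for $f$ tolerate $e$ faults, and let $f(z)=0$.
Then at every AND gate of $G$ one can choose an input, said to be
preferred by $z$, so that the following holds. If a root-to-leaf path
departs from the preferences of $z$ at most $e$ times, then the literal at
its end equals $0$ on $z$. For $f(z)=1$ the same is true with OR gates and
the value $1$.}

\medskip

Now let $k=2$, and fix an integer $N\geq2$. As in \cite{EGH}, the parties
build a path in $F$ by means of three commands $0,1,\leftarrow$. Each
command is sent as a block of bits.

{\bf Blocks}. Every command has a counter, equal to zero at the start of
the block. The {\it leader} is the command with the smallest counter
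(ties are broken in a fixed order). The speaker sends $1$ if the intended
command is the leader, and $0$ otherwise. If $1$ is received, the two
other counters increase by one. If $0$ is received, the counter of the
leader increases by one. Thus the counter of the intended command is the
number of errors in the block. Let $g_{1}\leq g_{2}\leq g_{3}$ be the
ordered counters. The block ends when $g_{2}-g_{1}=N$, and the leader is
then the decoded command.

By induction, $g_{3}-g_{2}\leq1$ at all times. Put $\psi=0$ if all three
counters are equal, and $\psi=1$ otherwise. The quantity $2g_{1}+g_{2}$
increases by $1$ when $1$ is received. When $0$ is received, it increases
by $2$ if $g_{1}<g_{2}$, by $1$ if $g_{1}=g_{2}<g_{3}$, and by $0$ if all
counters are equal. In the last case $\psi$ increases. Also, $\psi$ can
decrease only when $0$ is received and $g_{1}<g_{2}$. Hence
$2g_{1}+g_{2}+\psi$ increases at every step, and after $T$ steps
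$T\leq 3g_{1}+N+1$. So a block of current length $T$, finished or not,
contains at least $(T-N-1)/3$ errors. A finished block that is decoded
wrongly contains at least $(T-N-1)/3+N$ errors.

{\bf Transmission}. The parties keep a common stack of bits, initially
empty. Its odd positions belong to Alice and its even positions to Bob.
The first $d$ bits describe a path in $F$. At a position up to $d$ the
strategy of its owner prescribes a bit, depending on the preceding bits.
At later positions the prescribed bit is $0$. The next block is sent by the
owner of the first free position. If all bits of this party in the stack
are as prescribed, the command is the next prescribed bit. Otherwise it is
$\leftarrow$. A decoded bit is appended to the stack. A decoded
$\leftarrow$ removes the last two bits (or all bits, if there are fewer
than two). The transmission stops after $n$ channel uses.

Fix a received word of length $n$ and surviving strategies $x,y$. Let $j$
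be the length of the longest prefix of the stack in which all bits are as
prescribed, and let $\rho$ be the number of remaining bits. Put
$$
\Phi=j-\rho/2\quad(\rho\ \mbox{even}),\qquad
\Phi=j-(\rho+3)/2\quad(\rho\ \mbox{odd}).
$$
There are three cases.

1) $\rho=0$. The intended command increases $\Phi$ by $1$. Each of the
other two decreases it by at most $2$.

2) $\rho>0$ is even. Then the speaker owns the wrong bit at position $j+1$
and intends $\leftarrow$, which increases $\Phi$ by $1$. A decoded bit
decreases $\Phi$ by $2$.

3) $\rho$ is odd. Then every command increases $\Phi$ by at least $1$.

Let $s$ blocks be finished, and let $s_{1}$ of them be decoded wrongly.
Then at the end $j\geq\Phi\geq s-3s_{1}$. Since $x$ and $y$ survive,
$$
2e\geq\frac{n-(N+1)(s+1)}{3}+Ns_{1}\,.
$$
A finished block has length at least $N$, so $s\leq n/N$. Therefore
$$
Nj\geq Ns-3Ns_{1}\geq n-6e-s-N-1\geq n(1-1/N)-6e-2N\,.
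$$
Take
$$
n=\left\lceil\frac{N}{N-1}\bigl(6e+N(d+2)\bigr)\right\rceil
\leq\Bigl(6+\frac{12}{N}\Bigr)e+2N(d+2)+1\,.
$$
Then $j\geq d$, i.e.\ the first $d$ bits of the final stack describe the
path to $\tau(x,y)$. The stack depends only on the received word, so the
method corrects $e$ errors in each direction. With $N\geq12/\varepsilon$,
Lemma 1 gives part 1) of the theorem for $k=2$.

\medskip

\begin{center}
{\large\bf \S\,3. Gates with three inputs. Proof of the bound
(\ref{upper}) for $k\geq3$}
\end{center}

It is enough to consider $k=3$. Fix an integer $q\geq32$ and put
$$
\ell=4q\,,\qquad N=4q^{2}\,,\qquad L=\ell+N\leq2N\,.
$$
Let $J$ be the least integer with $(q-16)NJ>5e+N(2d+12)$, and put
$$
m=qJ\,,\qquad K=d+3J\,,\qquad n=Nm\,,\qquad n_{1}=4e+N(8J+2d+6)\,.
$$
Then $\ell m=NJ$ and
\begin{equation}\label{n}
5e+N(16J+2d+12)<n\leq\Bigl(5+\frac{160}{q}\Bigr)e+N(4d+24+q)\,.
\end{equation}
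The method will have length $n$, and $n_{1}<n$ will be its switching
moment. We describe its three ingredients first.

{\bf Blocks}. A word $\sigma\in\{0,1\}^{\ell}$ is sent over the alphabet
$\{0,1,\leftarrow\}$ by the ``rubber'' method of Ahlswede, Deppe and
Lebedev \cite{ADL}. The {\it target} is $\sigma$ followed by $N$ zeros.
The block starts with an empty stack. A received bit is appended to the
stack, and a received $\leftarrow$ removes its last bit, if there is one.
If the stack is a prefix of the target, the speaker sends the next bit of
the target, and otherwise sends $\leftarrow$. The block ends when the stack
has length $L$. Its first $\ell$ bits then form the decoded word. We call
a strategy of the speaker {\it confirmed} in a finished block if the word
it sends in that block equals the decoded word.

Let $D$ be the distance between the stack and the target in the tree of all
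binary words. Initially $D=L$. A correctly received letter decreases $D$
by one, and an error increases it by at most one. So the first $T$ letters
of a block contain at least $(T-L+D)/2$ errors. If a finished block is
decoded wrongly, then $D\geq2N$. Hence, for every strategy of the speaker,
the number of errors in a block of current length $T$ is at least
\begin{equation}\label{block}
\begin{array}{ll}
(T-L)/2 & \mbox{in all cases},\\[2pt]
(T-L)/2+N & \mbox{if the block is finished and the strategy is not
confirmed}.
\end{array}
\end{equation}
A finished block has length at least $L>N$, so fewer than $m$ blocks are
finished in $n$ channel uses.

{\bf Records}. The blocks of each party will be numbered $1,2,\ldots$ The
{\it record} of a strategy before block $t$ is the binary word of length
$t-1$ that shows in which of the earlier blocks of its party the strategy
was confirmed. The idea of reporting which of one's own messages arrived
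correctly comes from \cite{BEGY}. We report a short digest of the record,
using a weak form of Schulman's tree codes \cite{Sch} (see the Appendix
for the proof).

\medskip

{L e m m a\, 2}. {\it There is a map $h$ from the binary words of length
at most $m=qJ$ to $\{0,1\}^{3q}$ with the following property. For any two
binary words of the same length, not exceeding $m$, there are at most $J$
indices $i$ such that their prefixes of length $i$ are different but have
the same value of $h$.}

\medskip

{\bf Weights and marks}. We use multiplicative weights, as is usual in
search with errors. Every leaf of $F$ has a weight, known to both parties
and initially equal to $1$. Let $W$ be the current total weight. The
weights determine a set of {\it marked} nodes as follows. Go through the
nodes from the leaves to the root. Mark a node if those leaves of its
subtree that are not in the subtree of a node already marked have total
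weight greater than $W/q$. Mark the root in any case.

The {\it cell} of a marked node $v$ is the set of leaves whose deepest
marked ancestor is $v$ (a leaf counts as its own ancestor). The cells are
disjoint, and all of them, except possibly that of the root, have weight
greater than $W/q$. So at most $q$ nodes are marked. The cell of a marked
{\it gate} has weight at most $2W/q$, because a marked input contributes
nothing to it and an unmarked input contributes at most $W/q$.

{\bf Transmission}. Phase I consists of the first $n_{1}$ channel uses and
is divided into rounds. At the start of round $t$ the marks are computed
from the current weights. Then Alice sends her block $t$, and after that
Bob sends his block $t$. The first $3q$ bits of each word are the value of
$h$ on the speaker's record. The last $q$ bits show which marked nodes are
consistent with the speaker's strategy (the nodes are taken in a fixed
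order, and unused bits are zero).

At the end of the round consider the marked nodes which are declared
consistent in both decoded words. If there are any, take the deepest one,
breaking ties in a fixed order. If it is a gate, double the weights of all
leaves in its cell. In all other cases the weights do not change.

Phase I stops after exactly $n_{1}$ letters, even in the middle of a block.
Denote by $s$ the number of completed rounds. The blocks of an incomplete
round lose their numbers and do not enter the records.

Call $(x_{1},x_{2};y_{0})$ an {\it A-conflict} if
$\tau(x_{1},y_{0})\neq\tau(x_{2},y_{0})$. Call $(y_{1},y_{2};x_{0})$ a
{\it B-conflict} if $\tau(x_{0},y_{1})\neq\tau(x_{0},y_{2})$. A conflict
survives if all three of its strategies survive. Whether it does is
determined by the received word.

In phase II Alice speaks as long as some A-conflict survives. This is
checked before every letter. She sends blocks $s+1,s+2,\ldots$, whose words
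consist of the value of $h$ on her record followed by $q$ zeros. As soon as
no A-conflict survives, she stops, and Bob sends his blocks
$s+1,s+2,\ldots$ in the same way until the moment $n$.

{\bf Decoding}. The result is $\tau(x,y)$ for any surviving $x,y$. If
$\tau(x,y)\neq\tau(x',y')$, then $(x,x';y)$ or $(y,y';x')$ is a conflict.
So it suffices to prove that no conflict survives at the moment $n$.

\medskip

Fix a received word of length $n$. For a strategy $x$ of either party, let
$I(x)\subseteq\{1,\ldots,s\}$ be the set of rounds in which it is confirmed.
For two strategies $x,x'$ of the same party, let $t(x,x')$ be the number of
the first block in which exactly one of them is confirmed ($\infty$ if there
is none). We need two properties.

\medskip

(a) {\it After block $t(x,x')$ there are at most $J$ blocks in which both
$x$ and $x'$ are confirmed.}

Indeed, before such a block the two records are different, while their
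values of $h$ coincide. So Lemma 2 applies.

\medskip

(b) {\it If $(x_{1},x_{2};y_{0})$ is an A-conflict, then at most $K$ rounds
before $t(x_{1},x_{2})$ belong to $I(x_{1})\cap I(y_{0})$. The symmetric
statement holds for B-conflicts.}

To see this, let $\tau=\tau(x_{1},y_{0})$ and consider such a round. In it
$x_{2}$ is confirmed as well, so $x_{1}$ and $x_{2}$ send the same word. The
leaf $\tau$ is consistent with $x_{1}$ but not with $x_{2}$. Hence $\tau$ is
not marked. The two decoded words are those of $x_{1}$ and $y_{0}$, so the
node taken at the end of the round is the deepest marked ancestor of $\tau$.
It is a gate, and the weight of $\tau$ is doubled. On the other hand,
weights never decrease, and every round multiplies $W$ by at most $1+2/q$.
Thus the weight of $\tau$ never exceeds
$2^{d}(1+2/q)^{m}\leq2^{d+3m/q}=2^{K}$, which proves (b).

\medskip

Now we count the errors of phase I. Let Alice and Bob send $T_{A}$ and
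$T_{B}$ letters in it, $T_{A}+T_{B}=n_{1}$. Define the real numbers $A$ and
$B$ by
$$
NA=e-\frac{T_{A}-L(s+1)}{2}\,,\qquad NB=e-\frac{T_{B}-L(s+1)}{2}\,.
$$
They measure, in units of $N$, what the adversary has left after paying for
the prolongation of blocks. Each party has $s$ numbered blocks in phase I
and at most one further block. Hence, by (\ref{block}), for the word $r_{1}$
received in phase I and all $x,y$,
\begin{equation}\label{left}
e-\err(x,r_{1})\leq N\bigl(A-s+|I(x)|\bigr),\qquad
e-\err(y,r_{1})\leq N\bigl(B-s+|I(y)|\bigr).
\end{equation}
In particular, strategies that survive phase I satisfy
\begin{equation}\label{alive}
|I(x)|\geq s-A\,,\qquad |I(y)|\geq s-B\,.
\end{equation}
Since $T_{A},T_{B}\geq Ls$, we have
\begin{equation}\label{maxAB}
N\max\{A,B\}\leq e+N\,.
\end{equation}
Furthermore, since $\ell s\leq NJ$ and $L\leq2N$,
$$
N(A+B)=2e-\frac{n_{1}}{2}+L(s+1)\leq Ns+NJ+2N-N(4J+d+3)\,,
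$$
that is,
\begin{equation}\label{s}
s\geq A+B+K+1\,.
\end{equation}
This holds however the adversary has prolonged the blocks, and it is the
reason for our choice of the switching moment.

For an A-conflict $(x_{1},x_{2};y_{0})$ and a B-conflict
$(y_{1},y_{2};x_{0})$ put, respectively,
$$
R_{A}=2(A-s)+|I(x_{1})|+|I(x_{2})|\,,\qquad
R_{B}=2(B-s)+|I(y_{1})|+|I(y_{2})|\,.
$$
By (\ref{left}), the competitors $x_{1},x_{2}$ can both survive only as long
as their further errors add up to at most $NR_{A}$. The same holds for
$y_{1},y_{2}$ and $NR_{B}$. Each of these two numbers may be close to $e$.
The main point of the proof is that their sum obeys almost the same bound
as each of them.

\medskip

{L e m m a\, 3}. 1) {\it If an A-conflict survives phase I, then
$t(x_{1},x_{2})\leq s$ and $R_{A}\leq A+J$. If a B-conflict survives
phase I, then $t(y_{1},y_{2})\leq s$ and $R_{B}\leq B+J$.}

2) {\it If an A-conflict and a B-conflict both survive phase I, then}
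$$
R_{A}+R_{B}\leq\max\{A,B\}+4J\,.
$$

\medskip

{P r o o f}. 1) By (\ref{alive}) and (\ref{s}),
$|I(x_{1})\cap I(y_{0})|\geq s-A-B>K$. So (b) gives
$t_{A}:=t(x_{1},x_{2})\leq s$. Let $P$ be the set of rounds before $t_{A}$
in which $x_{1}$ (equivalently, $x_{2}$) is confirmed. Let $\nu_{A}$ be the
number of rounds in which neither $x_{1}$ nor $x_{2}$ is confirmed. The
strategy $y_{0}$ is confirmed in at most $K$ rounds of $P$ by (b), and it
is unconfirmed in at most $B$ rounds by (\ref{alive}). Also,
$|I(x_{1})\cup I(x_{2})|=s-\nu_{A}$, and
$|I(x_{1})\cap I(x_{2})|\leq|P|+J$ by (a). Therefore
\begin{equation}\label{RA}
|P|\leq B+K\,,\qquad R_{A}\leq2A-s+|P|-\nu_{A}+J\,.
\end{equation}
Together with (\ref{s}) this gives $R_{A}\leq A+J$. For a B-conflict define
$t_{B},Q,\nu_{B}$ in the same way. Then $t_{B}\leq s$,
\begin{equation}\label{RB}
|Q|\leq A+K\,,\qquad R_{B}\leq2B-s+|Q|-\nu_{B}+J\,,
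\end{equation}
and $R_{B}\leq B+J$.

2) Properties (a), (b) and the inequalities (\ref{alive}), (\ref{s}) are
symmetric in the two parties, so we may assume that $t_{A}\leq t_{B}$. We
claim that
\begin{equation}\label{nu}
\nu_{A}+\nu_{B}\geq|P|-K-2J\,.
\end{equation}
Before $t_{B}$ the strategies $y_{1},y_{2}$ are confirmed in the same rounds.
So, by (b), all but at most $K$ of the rounds of $I(x_{0})$ that precede
$t_{B}$ are counted in $\nu_{B}$. Two cases are possible.

C a s e \,1. $P\subseteq I(x_{0})$. All rounds of $P$ precede $t_{B}$, and
so $\nu_{B}\geq|P|-K$.

C a s e \,2. There is a round $t^{*}\in P\setminus I(x_{0})$. Then
$t(x_{0},x_{1})\leq t^{*}$ and $t(x_{0},x_{2})\leq t^{*}$. By (a), all but
at most $2J$ of the rounds of $I(x_{0})$ after $t^{*}$ are counted in
$\nu_{A}$. Since $t^{*}<t_{B}$, all but at most $K$ of the rounds of
$I(x_{0})$ before $t^{*}$ are counted in $\nu_{B}$. Thus
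$\nu_{A}+\nu_{B}\geq|I(x_{0})|-K-2J$. By (\ref{alive}), (\ref{s}) and
(\ref{RA}), $|I(x_{0})|\geq s-A\geq B+K\geq|P|$.

This proves (\ref{nu}). From (\ref{s})--(\ref{nu}) we now get
$$
R_{A}+R_{B}\leq-2K+|P|+|Q|-\nu_{A}-\nu_{B}+2J\leq|Q|-K+4J\leq A+4J\,.
\qquad\Box
$$

\medskip

It remains to consider phase II. Suppose that an A-conflict
$(x_{1},x_{2};y_{0})$ survives after Alice has sent $U$ letters in this
phase, and that these letters contain $s'$ finished blocks. Since
$t(x_{1},x_{2})\leq s$, property (a) shows that in at least $s'-J$ of these
blocks one of $x_{1},x_{2}$ is not confirmed. By (\ref{block}), the errors
of $x_{1}$ and of $x_{2}$ in these $U$ letters add up to at least
$$
U-L(s'+1)+N(s'-J)=U-\ell s'-L-NJ\geq U-N(2J+2)\,.
$$
Consequently,
\begin{equation}\label{U}
U\leq N(R_{A}+2J+2)\,.
\end{equation}
In the same way, if a B-conflict survives after Bob has sent $U$ letters in
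phase II, then (\ref{U}) holds with $R_{B}$ in place of $R_{A}$.

Assume now that some conflict survives at the moment $n$. Let Alice and Bob
send $U_{A}$ and $U_{B}$ letters in phase II. If $U_{A}>0$, then some
A-conflict survives the first $U_{A}-1$ of Alice's letters. If $U_{B}>0$,
then the conflict that survives at the end is a B-conflict. All such
conflicts also survive phase I. We apply (\ref{U}) and Lemma 3, using its
part 1) if one of $U_{A},U_{B}$ is zero and its part 2) otherwise. With
(\ref{maxAB}) we obtain in every case
$$
U_{A}+U_{B}\leq N\bigl(\max\{A,B\}+4J\bigr)+2N(2J+2)+1\leq e+N(8J+6)\,.
$$
Hence
$$
n=n_{1}+U_{A}+U_{B}\leq5e+N(16J+2d+12)\,,
$$
which contradicts (\ref{n}). So the method corrects $e$ errors in each
direction. With $q\geq160/\varepsilon$, Lemma 1 and (\ref{n}) give part 1)
of the theorem for $k\geq3$. $\qquad\Box$

\medskip

{\it Remark} 2. The literals of $F$ play no role in the method. So it
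simulates any two-party protocol of $d$ bits over a ternary channel with
noiseless feedback, with length $n=O_{\varepsilon}(d)$, against
$(1/5-\varepsilon)n$ errors in each direction.

\medskip

\begin{center}
{\large\bf \S\,4. Lower bound on the depth. Proof of the bound
(\ref{lower})}
\end{center}

We exhibit a long path in the formula, again in two phases. The plan of
phase I, and the use of two arguments on each side, are those of
\cite{BEGY}. For two-input gates we need three arguments on one side, in a
special mutual position. The function is chosen so that they can be found.

{\bf The function}. An argument of $f_{w}$ is a triple $(u,v,z_{0})$. Here
$z_{0}$ is a bit, and $u=(u_{ij})$, $v=(v_{ij})$ are arrays of bits with
$1\leq i\leq w$, $j\in{\mathbb F}_{3}$. Put
$$
g=\bigwedge_{i=1}^{w}\Bigl(\bigvee_{j}u_{ij}\Bigr)\wedge
\bigwedge_{i=1}^{w}\Bigl(\bigvee_{j}v_{ij}\Bigr),\qquad
f_{w}=(z_{0}\wedge g)\vee(\neg z_{0}\wedge\neg g)\,.
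$$
By De Morgan's laws this is a formula of size $12w+2$. The function depends
on all its $6w+1$ variables. For $\alpha\in{\mathbb F}_{3}^{w}$ let
$\chi(\alpha)$ be the array whose entry $(i,j)$ is $1$ exactly when
$j=\alpha_{i}$. Let ${\bf 1}$ be the array of ones, and put
$$
\xi(\alpha)=(\chi(\alpha),{\bf 1},0)\,,\qquad
\eta(\beta)=({\bf 1},\chi(\beta),1)\,,\qquad
\alpha,\beta\in{\mathbb F}_{3}^{w}\,.
$$
Then $f_{w}(\xi(\alpha))=0$ and $f_{w}(\eta(\beta))=1$.

Let $G$ be a $k$-formula for $f_{w}$ that has size at most $1.08^{w}$ and
tolerates $e$ faults. Fix the preferences of all arguments as in part 2) of
Lemma 1.

{\bf Phase I}. For a pair $(\alpha,\beta)$ go down from the root, following
$\xi(\alpha)$ at AND gates and $\eta(\beta)$ at OR gates. Stop as soon as
$e$ AND gates or $e$ OR gates have been passed, or a leaf is reached. No
stopping node is a proper ancestor of another, so there are at most
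$1.08^{w}$ of them. The pairs that stop at a given node form a product set
$X\times Y$. Choose a node with $|X||Y|\geq9^{w}/1.08^{w}$. Then
$$
|X|,\,|Y|\geq(3/1.08)^{w}>2.77^{w}\,.
$$
Let the path to this node pass $a$ AND gates and $b$ OR gates, $a,b\leq e$.
Assume first that $a\geq b$.

By the theorem of Ellenberg and Gijswijt \cite{EG}, a subset of
${\mathbb F}_{3}^{w}$ that contains no three distinct vectors with sum zero
has size $o(2.756^{w})$. So for large $w$ the set $X$ contains distinct
$\alpha^{1},\alpha^{2},\alpha^{3}$ with sum zero. In each coordinate these
vectors are either all equal or all different, and the latter happens at
least once. Hence the entrywise AND of any two of the three arrays
$\chi(\alpha^{j})$ is one and the same array $\kappa$, and $\kappa$ has a
zero row. Take any $\beta\in Y$ and put
$$
\xi_{j}=\xi(\alpha^{j}),\quad j=1,2,3,\qquad
\eta_{0}=\eta(\beta)\,,\qquad\eta_{1}=(\kappa,{\bf 1},0)\,.
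$$
On $\eta_{1}$ we have $g=z_{0}=0$, so $f_{w}(\eta_{1})=1$.

Say that $z$ lies {\it between} $z'$ and $z''$ if in every coordinate it
agrees with $z'$ or with $z''$. In that case a literal that has the same
value on $z'$ and $z''$ has this value on $z$ too. The arguments
$\xi_{1},\xi_{2},\xi_{3},\eta_{1}$ differ only in the array $u$, and
$\kappa\leq\chi(\alpha^{j})\leq{\bf 1}$ entrywise. Therefore
\begin{equation}\label{between}
\begin{array}{l}
\eta_{1}\mbox{ lies between }\xi_{i}\mbox{ and }\xi_{j}
\mbox{ for all }i\neq j\,;\\[2pt]
\xi_{j}\mbox{ lies between }\eta_{0}\mbox{ and }\eta_{1}
\mbox{ for all }j\,.
\end{array}
\end{equation}

{\bf Phase II}. Put $p=3$ if $k=2$, and $p=2$ if $k\geq3$. We use only
$\xi_{1},\ldots,\xi_{p},\eta_{0},\eta_{1}$. Say that one of these arguments
{\it survives} as long as the path has departed from its preferences at
most $e$ times. So far the path has departed at most $b$ times from
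$\eta_{1}$, and never from the others. We continue it to a leaf by the
following rules.

At the first $e-b$ OR gates of this phase follow $\eta_{0}$, and at all
later ones follow $\eta_{1}$. Then $\eta_{1}$ survives to the end. The
argument $\eta_{0}$ can be lost only if this phase has at least
$(e-b)+(e+1)$ OR gates.

At an AND gate look at the survivors among $\xi_{1},\ldots,\xi_{p}$. If
there are three, then the gate has two inputs, and we take an input
preferred by at least two of them (this is Berlekamp's rule \cite{Ber}). If
there are two, follow the one with more departures so far (either one in
case of a tie). If there is one, follow it. At most one survivor suffers a
departure at each gate, and some $\xi_{j}$ survives to the end. The number
of survivors can drop from two to one only at a gate before which both have
$e$ departures. After that gate $p-1$ arguments have each suffered $e+1$
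departures as survivors, and the last one has suffered $e$. So a single
$\xi_{j}$ can remain only if this phase has at least $(p-1)(e+1)+e$ AND
gates.

By Lemma 1, the literal at the end of the path equals $0$ on every surviving
$\xi_{j}$ and $1$ on every surviving $\eta_{i}$. Since $\eta_{1}$ survives,
the first line of (\ref{between}) shows that only one $\xi_{j}$ survives.
The second line then shows that $\eta_{0}$ does not survive. So phase II
contains both of the above numbers of gates. In particular, phase I did not
stop at a leaf, and therefore $a=e$. The length of the whole path is at least
$$
(e+b)+(2e-b+1)+\bigl((p-1)(e+1)+e\bigr)=(p+3)e+p\geq c_{k}e+2\,.
$$

If $b>a$, exchange the roles of the two sides. Take the three vectors in $Y$,
form $\kappa$ from them, and use their arguments $\eta(\beta^{j})$ in place
of $\xi_{j}$. In place of $\eta_{0}$ use $\xi(\alpha)$ with $\alpha\in X$. In
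place of $\eta_{1}$ use $({\bf 1},\kappa,1)$, on which $f_{w}=0$. The
relations (\ref{between}) hold for these arguments, and phase II is repeated
with AND and OR, and the values $0$ and $1$, exchanged. The theorem is
proved. $\qquad\Box$

\bigskip

\hfill {\large\sl APPENDIX}

\medskip

{P r o o f \, o f \, l e m m a\, 1}. 1) Call a word $r$ {\it admissible} if
some strategy of Alice and some strategy of Bob survive it. The empty word is
admissible. An admissible word $r$ of length less than $n$ has an admissible
extension by one letter, namely by the letter that a surviving strategy of the
speaker sends.

For admissible $r$ we define a formula $G_{r}$ by downward induction on the
length. If $r$ has length $n$, then $G_{r}$ is the literal of $F$ at the common
leaf $\tau(x,y)$ of the surviving strategies. Otherwise $G_{r}$ is an AND gate
if Alice speaks after $r$, and an OR gate if Bob does. It has one input for
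each letter $i$. This input is $G_{ri}$ if $ri$ is admissible, and otherwise it
is a copy of $G_{ri'}$ for some admissible $ri'$. Let $G$ be the formula of the
empty word. It is a complete $k$-ary tree of depth $n$.

Let $f(z)=0$. Let the strategy $x$ select, at each AND gate of $F$ that has
value $0$ on $z$, an input with value $0$. Then for every $y$ the literal at
$\tau(x,y)$ equals $0$ on $z$. Suppose that $G$, with at most $e$ faults on each
path, outputs $1$ on $z$. We go down from the root through nodes whose actual
output is $1$. We do it so that at a copy of $G_{r}$ the number $\err(x,r)$ does
not exceed the number of faulty gates passed, and hence $x$ survives $r$.

At an OR gate, faulty or not, some input has value $1$. We move there, and
$\err(x,r)$ does not change. At a faulty AND gate we move to the input that is
passed on, and $\err(x,r)$ increases by at most one. At a sound AND gate all
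inputs have value $1$. If $x$ sends the letter $i$, then $ri$ is admissible, and
we move to $G_{ri}$ without changing $\err(x,r)$. Finally we reach a leaf whose
literal equals $1$ on $z$ and is the literal at $\tau(x,y)$ for some $y$. This
is a contradiction. The case $f(z)=1$ is dual.

2) Let $f(z)=0$. For a node $v$ of $G$, let $\lambda(v)$ be the least $j$ such
that some choice of faults in the subformula at $v$, with at most $j$ faults on
each of its paths, makes $v$ output $1$ on $z$. Put $\lambda(v)=\infty$ if there
is no such choice. At the root, $\lambda\geq e+1$.

If $v$ is an OR gate, then $\lambda(v)\leq\lambda(v')$ for every input $v'$. If
$v$ is an AND gate, then $\lambda(v)\leq\lambda(v')+1$ for every input $v'$,
since $v$ can be short-circuited to $v'$. Also
$\lambda(v)\leq\max_{v'}\lambda(v')$, since the subformulas at different inputs
are disjoint. Let $z$ prefer an input with the largest $\lambda$. Going down a
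path, $\lambda$ can decrease only at a departure from these preferences, and
then by at most one. After at most $e$ departures we have $\lambda\geq1$ at the
leaf, which means that its literal equals $0$ on $z$. The case $f(z)=1$ is dual.
$\qquad\Box$

\medskip

{P r o o f \, o f \, l e m m a\, 2}. Shorter words can be extended, so it is
enough to consider words of length $m$. Choose all values of $h$ independently
and uniformly. Fix two words. At each index where their prefixes are different,
the values of $h$ coincide with probability $2^{-3q}$, and these events are
independent. So more than $J$ coincidences occur with probability at most
$2^{m}2^{-3qJ}=4^{-m}$. There are fewer than $4^{m}$ pairs of distinct words.
Hence some $h$ is good for all of them. $\qquad\Box$

\bigskip

\renewcommand{\refname}{\centerline{\large\rm REFERENCES}}
\end{document}
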